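\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\LAS}{\textsc{Las}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{\textbf{On Integrality Gaps That Survive $(1/2-\delta)n$ Levels\\ of the $0/1$ Lasserre Hierarchy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lasserre/Sum-of-Squares (SoS) hierarchy optimizes every $n$-variate 0/1 polynomial of bounded degree exactly after $n/2+O(1)$ levels. The instances known to need this many levels have a relative error that tends to zero, while constant integrality gaps were known only up to level $cn$ for a small constant $c$.

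In this paper we show that $n/2$ is also the threshold for approximation. For all $\eps,\delta>0$ there is a constant $k$ such that, on random \textsc{Max $k$-XOR} instances of optimum at most $1/2+\eps$, the relaxation at level $(1/2-\delta)n$ has value at least $1-\eps$. The same holds for every moment relaxation indexed by a prescribed set of at most $2^{(1-\delta)n}$ characters, and for $(1-\delta)n$ levels of the Sherali--Adams hierarchy.
\end{abstract}

\section{Introduction}
The \emph{Lasserre/Sum-of-Squares} (SoS) hierarchy \cite{Lasserre01,Parrilo00} attaches to a problem in $n$ binary variables a sequence of semidefinite relaxations. The relaxation at \emph{level} $t$ has a moment matrix indexed by the monomials of degree at most $t$, and level $n$ is exact. A basic question is how many levels the hardest problems require.

For exact optimization the answer is known. Kurpisz, Lepp\"anen and Mastrolilli \cite{KLM15} characterized the problems that have an integrality gap at level $n-1$. In the unconstrained case they showed that the objective must have degree $n$. For an objective of degree $d$, level $\lceil (n+d-1)/2\rceil$ is exact, by a theorem of Sakaue, Takeda, Kim and Ito \cite{STKI17} which extends the quadratic case of Fawzi, Saunderson and Parrilo \cite{FSP16}. About $n/2$ levels are also necessary \cite{Grigoriev01,Laurent03,KLM16}. See \cite{KSZ26} for recent work on the constrained case.

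These lower bounds say little about approximation. The standard example is $(\sum_i x_i-n/2)^2$ for odd $n$, where the relaxation errs by $1/4$ and the function ranges up to $n^2/4$. Constant gaps come from a different line of work. Grigoriev \cite{Grigoriev01b} and Schoenebeck \cite{Schoenebeck08} showed that $cn$ levels, for some small $c>0$, cannot distinguish suitable inconsistent systems of sparse parity equations from satisfiable ones. Their result has been extended to many other predicates \cite{Tulsiani09,BCK15,KMOW17}. On the positive side, Slot and Laurent \cite{SL23} proved that for fixed $d$, and $\tau$ close enough to $1/2$, the relative error at level $\tau n$ is asymptotically $O_d\big(1/2-\sqrt{\tau(1-\tau)}\big)$. This bound vanishes only at $\tau=1/2$.

To our knowledge it has remained open whether $1/2$ is the true threshold, or whether some $\tau<1/2$ makes the error tend to zero for every bounded degree. The constant matters. For $\tau<1/2$ the moment matrix is exponentially smaller than $2^n$, so the question is whether the hierarchy satisfies a gap version of the Strong Exponential Time Hypothesis. Lower bounds of the form $2^{(1-\delta)n}$ are known for several restrictions of resolution \cite{PI00,BI13,BT17}. Exponential bounds for arbitrary semidefinite lifts, such as the recent $2^{\Omega(n)}$ bound for matching \cite{OpenAI26}, concern exact or nearly exact descriptions of a polytope and do not answer this question.

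\paragraph{Our results.}
We prove that the threshold is $1/2$. For fixed $\eps>0$ and $k=O(\delta^{-4}\log^2(1/\delta))$, a random \textsc{Max $k$-XOR} instance with $O(n)$ equations has optimum at most $1/2+\eps$, while level $(1/2-\delta)n$ has value at least $1-\eps$ (Corollary~\ref{cor:levels}). At that level the hierarchy also fails to refute the inequality ``a fraction $1-2\eps$ of the equations hold'' when it is imposed as a constraint. It follows that for every $\tau<1/2$ the worst integrality gap at level $\tau n$, over nonnegative polynomials of degree $d$, grows exponentially with $d$ (Corollary~\ref{cor:poly}).

The proof uses nothing about the set of low-degree monomials except its size. Our main result, Theorem~\ref{th:main}, applies to any prescribed set of at most $2^{(1-\delta)n}$ characters, and to $2^n$ such sets at once. It therefore covers sparse SoS certificates in the sense of \cite{FSP16}, as well as $(1-\delta)n$ levels of Sherali--Adams. We prove it for equations modulo any prime $q$, where it gives $(1-1/q-\delta)n$ levels of Lasserre. Over large alphabets, problems of bounded arity thus keep a large gap until almost the last level.

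The solutions of Grigoriev and Schoenebeck satisfy every equation, and for $q=2$ no such solution exists beyond level $n/4+o(n)$ (Lemma~\ref{lem:quarter}). We take instead the moments of a planted solution that violates a few equations, and truncate them. This is the pseudo-calibration recipe of \cite{BHKKMP19}. As in \cite{Grigoriev01b,Schoenebeck08}, the moment matrix splits into blocks. We show that every block is small, by selecting linearly independent vectors in the manner of Zyablov and Pinsker \cite{ZP81}.

It then remains to prove that a small block is positive semidefinite (PSD), and here we use the key idea of \cite{KLM15}. A diagonal matrix with one negative entry, perturbed by a rank one matrix, is PSD as soon as a sum of reciprocals is nonpositive. In \cite{KLM15} this criterion is applied once, to the whole matrix at level $n-1$. We apply it once for each equation. This bounds the least eigenvalue of an untruncated block in terms of its order alone, and the bound is strong enough to absorb the truncation.

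\section{The Lasserre Hierarchy}
We describe the hierarchy in the basis of characters. Let $q$ be a prime and $\omega=e^{2\pi i/q}$. The $0/1$ case is $q=2$. For a vector $S$ over $\F_q$, its \emph{weight} $|S|$ is the number of its nonzero entries, and distances between vectors are Hamming distances. We consider the problem
\[
\max\{f(x) \mid x\in\F_q^n\}
\]
for a real function $f$. Our main example is a system of $m$ equations $v_c\cdot x=b_c$, $c\in[m]$, with $|v_c|\le k$, where $f(x)$ is the fraction of equations that $x$ satisfies. For $q=2$ this is \textsc{Max $k$-XOR}, and $f$ is a polynomial of degree at most $k$ on $\{0,1\}^n$.

\paragraph{Characters and moment matrices.}
Every function $g:\F_q^n\to\mathbb{C}$ has a unique expansion $g=\sum_S\hat g_S\chi_S$, where $\chi_S(x)=\omega^{S\cdot x}$. A \emph{moment vector} is a vector $y=(y_S)_{S\in\F_q^n}$ with $y_0=1$ and $y_{-S}=\overline{y_S}$. It defines the functional $L(g)=\sum_S\hat g_Sy_S$. For a real function $g$, the shifted vector $g*y$ has entries $(g*y)_S=L(g\chi_S)$. For $\cT\subseteq\F_q^n$ let
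\[
M_\cT(g*y)=\big((g*y)_{I-J}\big)_{I,J\in\cT}, \qquad M_\cT(y)=M_\cT(1*y).
\]
The matrix $M_\cT(g*y)$ is PSD if and only if $L(g|p|^2)\ge0$ for every $p$ in the span of $\{\chi_I: I\in\cT\}$.

\begin{definition}
Let $\fT$ be a family of subsets of $\F_q^n$. The \emph{$\fT$-relaxation} maximizes $L(f)$ over the moment vectors $y$ with $M_\cT(y)\succeq0$ for all $\cT\in\fT$. A constraint $g\ge0$ is imposed by also requiring $M_\cT(g*y)\succeq0$ for all $\cT\in\fT$.
\end{definition}

Level $t$ of the Lasserre hierarchy, whose value we denote by $\LAS_t(f)$, is the case of the single set $B_t=\{S:|S|\le t\}$. For $q=2$ the characters in $B_t$ span the polynomials of degree at most $t$, so this is the usual definition. Level $t$ of the Sherali--Adams hierarchy has one set for each $U\subseteq[n]$ of size $t$, consisting of the $q^t$ vectors supported in $U$.

We will use one direction of the criterion in \cite[Lemma~5]{KLM15}. We include a proof, since we need it in arbitrary dimension. Let $\mathbb{J}$ denote the all-ones matrix.

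\begin{lemma}[\cite{KLM15}]\label{lem:klm}
Let $w_0<0$ and $\rho,w_1,\dots,w_s>0$. If
\[
\frac1\rho+\sum_{i=0}^s\frac1{w_i}\le0,
\]
then $\diag(w_0,\dots,w_s)+\rho\mathbb{J}\succeq0$.
\end{lemma}
\begin{proof}
Let $x_*=x_0+\dots+x_s$. Apply the Cauchy--Schwarz inequality to $x_0=x_*-\sum_{i\ge1}x_i$:
\[
|x_0|^2\le\Big(\frac1\rho+\sum_{i\ge1}\frac1{w_i}\Big)\Big(\rho|x_*|^2+\sum_{i\ge1}w_i|x_i|^2\Big).
\]
The first factor is at most $1/|w_0|$, hence $\rho|x_*|^2+\sum_{i\ge0}w_i|x_i|^2\ge0$.
\end{proof}

\section{The Truncated Moment Matrix}\label{sec:trunc}
In this section we work in $\F_q^m$, with one coordinate for each equation. Fix $0<\eps<1/2$ and let
\[
\rho=1-\eps,\qquad C=2+2\log_2(1/\eps).
\]
Let $z\in\F_q^m$ be a random vector with independent coordinates, each of which is set to $0$ with probability $\rho$ and is otherwise uniform in $\F_q$. Then $\E\,\omega^{A\cdot z}=\rho^{|A|}$, so the moment matrix of $z$ is
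\[
K_m=\big(\rho^{|A-B|}\big)_{A,B\in\F_q^m}=(\eps\,\mathrm{Id}+\rho\mathbb{J})^{\otimes m}.
\]
Its least eigenvalue is $\eps^m$. The next lemma shows that small principal submatrices are much better conditioned. Estimates of a similar kind for noise operators on sparse functions appear in work on population recovery \cite{MS13,LZ15}.

\begin{lemma}\label{lem:sparse}
If $u\in\mathbb{C}^{\F_q^m}$ has at most $N$ nonzero entries, where $N\ge1$, then $u^*K_mu\ge N^{-C}\|u\|^2$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. We may assume that $u$ has exactly $N$ nonzero entries. Split $u$ according to the first coordinate of the index and discard the parts that are zero. This leaves vectors $u_0,\dots,u_s$ indexed by $\F_q^{m-1}$. Let $u_i$ have $p_iN$ nonzero entries, and number the parts so that $p_0$ is largest. The vector $u_*=\sum_iu_i$ has at most $N$ nonzero entries, so by induction
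\[
u^*K_mu=\rho\,u_*^*K_{m-1}u_*+\eps\sum_iu_i^*K_{m-1}u_i
\ \ge\ N^{-C}\Big(\rho\|u_*\|^2+\eps\sum_ip_i^{-C}\|u_i\|^2\Big).
\]
Since $\|u\|^2=\sum_i\|u_i\|^2$, it suffices to prove that
\[
\diag(w_0,\dots,w_s)+\rho\mathbb{J}\succeq0,\qquad\text{where } w_i=\eps p_i^{-C}-1 .
\]
There are three cases.
\begin{enumerate}
\item If $s=0$, the matrix is the number $\eps-1+\rho=0$.
\item If $w_0\ge0$, then all $w_i\ge0$ and the matrix is a sum of two PSD matrices.
\item Let $s\ge1$ and $w_0<0$. Then $p_0^C>\eps>\eps^2/4=2^{-C}$, so $\theta=1-p_0$ lies in $(0,1/2)$. For $i\ge1$ we have $p_i<1/2$, hence $\eps p_i^{-C}\ge2$ and $w_i\ge\eps p_i^{-C}/2>0$. Therefore
\[
\sum_{i\ge1}\frac1{w_i}\le\frac2\eps\sum_{i\ge1}p_i^C\le\frac2\eps\,\theta^C\le\frac2\eps\,2^{1-C}\theta=\eps\theta .
\]
On the other hand $p_0^{-C}\ge1+\theta$ gives $0<|w_0|\le\rho-\eps\theta$, and so $1/|w_0|\ge1/\rho+\eps\theta$. Lemma~\ref{lem:klm} now applies.\qedhere
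\end{enumerate}
\end{proof}

\subsection{Positive semidefiniteness after truncation}
For an integer $r\ge1$ define
\[
\kappa(A)=\begin{cases}\rho^{|A|}&\text{if }|A|\le r,\\ 0&\text{otherwise.}\end{cases}
\]
Let $\varphi(z)=\frac1{qm}\sum_{c\in[m]}\sum_{\sigma\in\F_q}\omega^{\sigma z_c}$ be the fraction of zero coordinates of $z$. Let $h$ be one of the two functions
\begin{equation}\label{eq:h}
h=1\qquad\text{or}\qquad h=\varphi-(1-2\eps).
\end{equation}
In both cases $h(z)=\sum_{|E|\le1}\hat h_E\,\omega^{E\cdot z}$ with real coefficients, $\hat h_{-E}=\hat h_E$ and $\sum_E|\hat h_E|\le2$. The truncated moment matrix of $h$ is the real symmetric matrix $K^h$ with entries
\[
K^h_{A,B}=\sum_E\hat h_E\,\kappa(A-B+E).
\]

\begin{lemma}\label{lem:trunc}
Suppose that $r\le\eps m/2$, $N\ge1$ and $N^{C+1}e^{-\eps r}\le\eps/8$. Then every principal submatrix of $K^h$ of order at most $N$ is PSD.
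\end{lemma}
\begin{proof}
Let $u$ be a unit vector with at most $N$ nonzero entries, and let $U(z)=\sum_A\overline{u_A}\,\omega^{A\cdot z}$. Then $|U|^2\le N$ everywhere, and $\E|U|^2=u^*K_mu\ge N^{-C}$ by Lemma~\ref{lem:sparse}.

If we replace $\kappa(A)$ by $\rho^{|A|}$, each entry of $K^h$ changes by at most $2\rho^r\le2e^{-\eps r}$, and the quadratic form becomes $\E[h|U|^2]$. Hence
\[
u^*K^hu\ge\E\big[h|U|^2\big]-2Ne^{-\eps r}.
\]
By Hoeffding's inequality, the event $\mathcal{B}=\{\varphi(z)<1-3\eps/2\}$ has probability at most $e^{-\eps^2m/2}\le e^{-\eps r}$. Both functions in \eqref{eq:h} satisfy $h\ge\eps/2-2\cdot\mathbf{1}_{\mathcal{B}}$. It follows that
\[
u^*K^hu\ge\frac\eps2N^{-C}-4Ne^{-\eps r}\ge0. \qedhere
\]
\end{proof}

\section{Integrality gaps below level $n/2$}
In this section we construct a solution whose moment matrices consist of small principal submatrices of $K^h$. We then derive the consequences for the two hierarchies, and show that the solution cannot be made to satisfy every equation.

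\subsection{Problems with sparse linear equations}
Let $\Delta=\lceil\eps^{-2}\ln q\rceil$ and $m=\Delta n$. The \emph{random system of arity $k$} is defined as follows. Each $v_c$ is the sum of $k$ \emph{draws}, where a draw is a uniformly random unit vector of $\F_q^n$ multiplied by a uniformly random nonzero scalar. Each $b_c$ is uniform in $\F_q$, and all choices are independent.

\begin{theorem}\label{th:main}
Let $q$ be a prime, $0<\eps<1/2$ and $0<\delta\le1/2$. There is $k_0=O_{q,\eps}(\delta^{-2}\log^2(2/\delta))$ such that the following holds for every fixed $k\ge k_0$. Let $\fT$ be a family of at most $q^n$ subsets of $\F_q^n$, each of size at most $q^{(1-\delta)n}$. With probability tending to $1$ as $n\to\infty$, uniformly in $\fT$, the random system of arity $k$ satisfies
\begin{equation}\label{eq:sound}
\max_xf(x)\le1/q+\eps,
\end{equation}
and there is a moment vector $y$ with
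\begin{align}
L(f)&\ge1-\eps,\label{eq:value}\\
M_\cT(y)&\succeq0\qquad\text{for all }\cT\in\fT,\label{eq:psd1}\\
M_\cT\big((f-1+2\eps)*y\big)&\succeq0\qquad\text{for all }\cT\in\fT.\label{eq:psd2}
\end{align}
\end{theorem}

\paragraph{Parameters.}
Let $H(s)=s\ln(eq\Delta/s)$. For $0<s\le\Delta$, at most $e^{H(s)n}$ vectors of $\F_q^m$ have weight at most $sn$. Fix $\gamma\in(0,1)$, depending only on $q$ and $\eps$, with $H(\gamma)\le1/50$. Set
\[
\ell=\lceil8/\delta\rceil,\qquad\alpha=\frac{c_1\delta}{\ln^2(2/\delta)},\qquad\beta=\frac{(C+2)H(\alpha)}{\eps},
\]
where $c_1=c_1(q,\eps)>0$ is small enough that
\begin{equation}\label{eq:param}
H(2\beta)\le\frac\delta2\ln q,\qquad(2\ell+1)\beta\le\gamma,\qquad\beta\le\frac{\eps\Delta}2 .
\end{equation}
Such a $c_1$ exists because $\beta$ and $H(2\beta)$ are both $O_{q,\eps}(\alpha\ln^2(1/\alpha))$, while $\alpha\ln^2(1/\alpha)\le\delta c_1(3+\ln(1/c_1))^2$. Let $k_0\ge4$ be the least integer such that every $k\ge k_0$ satisfies
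\begin{equation}\label{eq:k}
k\alpha\ge\ell\ln q\qquad\text{and}\qquad 64e\Delta k\le2^k .
\end{equation}
It has the order of magnitude stated in the theorem. Finally let
\[
a=\alpha n,\qquad R=\lfloor\beta n\rfloor,\qquad r=R-1 .
\]
Since $\beta\ge2\alpha$, we have $a\le R$ for large $n$. From now on, implied constants may depend on $q,\eps,\delta$ and $k$.

For $A\in\F_q^m$ we write $\partial A=\sum_cA_cv_c\in\F_q^n$. The following three lemmas concern this random linear map.

\begin{lemma}\label{lem:uniform}
Let $1\le j\le\ell$, and let $A_1,\dots,A_j\in\F_q^m$ be such that every nontrivial linear combination of them has weight at least $w$. Then for all $S_1,\dots,S_j\in\F_q^n$,
\[
\Pr\big[\partial A_1=S_1,\dots,\partial A_j=S_j\big]\le n^{O(1)}\left(\frac{1+(q^j-1)e^{-kw/n}}{q^j}\right)^{n}.
\]
\end{lemma}
\begin{proof}
The \emph{pattern} of equation $c$ is $((A_1)_c,\dots,(A_j)_c)\in\F_q^j$. Let $m_\pi$ be the number of equations with pattern $\pi$. The $n\times j$ matrix with columns $\partial A_1,\dots,\partial A_j$ is generated by $km_\pi$ draws for each $\pi$, and each of them adds a random nonzero multiple of $\pi$ to a random row.

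Replace the numbers of draws by independent Poisson variables with means $km_\pi$. With probability at least $(e\sqrt{km})^{-q^j}=n^{-O(1)}$ all of them equal their means, and conditioned on this event we recover the original distribution. So it suffices to prove the bound, without the factor $n^{O(1)}$, in the Poisson model.

In that model the rows are independent. For uniform $\sigma\in\F_q\setminus\{0\}$, the mean of $\omega^{\sigma\xi\cdot\pi}$ is $1$ if $\xi\cdot\pi=0$ and $-1/(q-1)$ otherwise. Hence a row $Y$ satisfies, for $\xi\ne0$,
\[
0<\E\,\omega^{\xi\cdot Y}=\exp\Big(-\frac q{q-1}\cdot\frac kn\cdot\big|\xi_1A_1+\dots+\xi_jA_j\big|\Big)\le e^{-kw/n}.
\]
By Fourier inversion, $Y$ takes each value with probability at most $q^{-j}(1+(q^j-1)e^{-kw/n})$.
\end{proof}

\begin{lemma}\label{lem:girth}
With probability $1-o(1)$, no nonzero $A\in\F_q^m$ with $|A|\le\gamma n$ has $\partial A=0$.
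\end{lemma}
\begin{proof}
Let $s=|A|$ and $\lambda=ks/n$. Suppose first that $\lambda\le1/16$. If $\partial A=0$, then every variable hit by one of the $ks$ draws in the support of $A$ is hit at least twice. So at least $ks/2$ of these draws repeat an earlier variable. For a fixed support this has probability at most $2^{ks}\lambda^{ks/2}$. The union over all supports of size $s$ has probability at most
\[
\Big(\frac{e\Delta k}\lambda(4\lambda)^{k/2}\Big)^s\le\big(4\lambda\cdot64e\Delta k\,2^{-k}\big)^s\le(4ks/n)^s,
\]
by \eqref{eq:k}. Each of these bounds tends to $0$ and is at most $4^{-s}$, so their sum is $o(1)$.

If $\lambda>1/16$, Lemma~\ref{lem:uniform} with $j=1$ gives
\[
\Pr[\partial A=0]\le n^{O(1)}\big(1-\tfrac12(1-e^{-1/16})\big)^n\le n^{O(1)}e^{-n/40}.
\]
There are at most $e^{H(\gamma)n}\le e^{n/50}$ choices for $A$.
\end{proof}

\begin{definition}
Let $\cT\in\fT$ and $I_0\in\cT$. The \emph{cluster} $\cA(\cT,I_0)$ is the set of all $A\in\F_q^m$ that can be reached from $0$ by steps of weight at most $R$, along a path all of whose vectors $A'$ satisfy $I_0+\partial A'\in\cT$.
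\end{definition}

\begin{lemma}\label{lem:cluster}
With probability $1-o(1)$, every cluster has at most $q^\ell e^{H(\alpha)n}$ elements and diameter at most $2\ell R$.
\end{lemma}
\begin{proof}
Call $(A_1,\dots,A_\ell)$ a \emph{ladder} if
\[
a<\dist\big(A_j,\spn(A_1,\dots,A_{j-1})\big)\le2R\qquad\text{for all }j\in[\ell].
\]
This notion does not depend on the random system. By \eqref{eq:param}, the number of ladders is at most
\[
\big(q^\ell e^{H(2\beta)n}\big)^\ell\le q^{\ell^2}q^{\delta\ell n/2}.
\]
Every nontrivial combination of the vectors of a ladder has weight greater than $a$, as one sees by dividing by its last nonzero coefficient. By \eqref{eq:k} we have $e^{-ka/n}\le q^{-\ell}$. So for a fixed ladder and a fixed pair $(\cT,I_0)$, Lemma~\ref{lem:uniform} gives
\[
\Pr\big[I_0+\partial A_j\in\cT\text{ for all }j\big]\le|\cT|^\ell\cdot n^{O(1)}2^nq^{-\ell n}\le n^{O(1)}q^{n-\delta\ell n}.
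\]
There are at most $q^{2n}$ pairs $(\cT,I_0)$. Hence the probability that some cluster contains a ladder is at most $n^{O(1)}q^{3n-\delta\ell n/2}\le n^{O(1)}q^{-n}$.

Now let $\cA$ be a cluster that contains no ladder. We choose vectors of $\cA$ one at a time. Suppose that $A_1,\dots,A_{j-1}$ have been chosen, and let $\Lambda$ be their span. If some element of $\cA$ is at distance more than $a$ from $\Lambda$, follow a path from $0$ to it, and let $A_j$ be the first vector on the path with this property. Then $a<\dist(A_j,\Lambda)\le a+R\le2R$.

The process stops after fewer than $\ell$ steps. At that point all of $\cA$ lies within distance $a$ of a subspace $\Lambda$ of dimension less than $\ell$, which gives the bound on $|\cA|$. Subtracting from each $A_j$ a nearest vector in the span of its predecessors, we see that $\Lambda$ has a basis of vectors of weight at most $2R$. So the diameter of $\cA$ is at most $2R(\ell-1)+2a\le2\ell R$.
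\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A fixed $x$ satisfies each equation independently with probability $1/q$. By Hoeffding's inequality and a union bound, \eqref{eq:sound} fails with probability at most $q^ne^{-2\eps^2m}\le q^{-n}$.

Assume from now on the conclusions of Lemmas~\ref{lem:girth} and~\ref{lem:cluster}. By \eqref{eq:param},
\begin{equation}\label{eq:girth}
\partial A=0\ \text{ and }\ |A|\le(2\ell+1)R\quad\Longrightarrow\quad A=0 .
\end{equation}
Consider the solution
\begin{equation}\label{eq:solution}
y_S=\begin{cases}\rho^{|A|}\,\omega^{A\cdot b}&\text{if }S=\partial A\text{ with }|A|\le r,\\ 0&\text{if there i\textrm{s} no such }A.\end{cases}
\end{equation}
By \eqref{eq:girth} it is well defined, and it is a moment vector.

For a function $h(z)=\sum_E\hat h_E\,\omega^{E\cdot z}$ on $\F_q^m$, substitute $z_c=v_c\cdot x-b_c$. The result is the function
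\[
g_h=\sum_E\hat h_E\,\omega^{-E\cdot b}\chi_{\partial E}
\]
on $\F_q^n$. In particular $g_\varphi=f$. If only vectors $E$ of weight at most $r$ occur in $h$, then
\begin{equation}\label{eq:match}
L(g_h)=\sum_E\hat h_E\,\rho^{|E|}=\E\,h(z).
\end{equation}
Taking $h=\varphi$ gives $L(f)=\E\,\varphi(z)\ge1-\eps$, which is \eqref{eq:value}.

It remains to show that $M=M_\cT(g_h*y)$ is PSD for every $\cT\in\fT$ and both functions $h$ in \eqref{eq:h}. Its entries are
\[
M_{I,J}=\sum_{|E|\le1}\hat h_E\,\omega^{-E\cdot b}\,y_{I-J+\partial E}.
\]
Join $I,J\in\cT$ by an edge when $I-J=\partial F$ for some $F$ with $|F|\le R$. Since $R=r+1$, the entry $M_{I,J}$ vanishes unless $I$ and $J$ are joined. So $M$ is block diagonal, with one block for each connected component.

Fix a component and a vertex $I_0$ in it, and let $\cA=\cA(\cT,I_0)$. The map $A\mapsto I_0+\partial A$ sends $\cA$ into the component. It is onto, because a path from $I_0$ in the graph lifts, step by step, to a path in $\cA$. It is injective by \eqref{eq:girth} and the bound on the diameter of $\cA$. We may therefore index the block by $\cA$.

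Let $A,B\in\cA$ and $|E|\le1$. If $\partial(A-B+E)=\partial F$ with $|F|\le r$, then $A-B+E-F$ has weight at most $(2\ell+1)R$, and so $F=A-B+E$ by \eqref{eq:girth}. Hence
\[
y_{\partial(A-B+E)}=\kappa(A-B+E)\,\omega^{(A-B+E)\cdot b},
\]
and the $(A,B)$ entry of the block equals
\[
\omega^{A\cdot b}\,K^h_{A,B}\,\overline{\omega^{B\cdot b}} .
\]
Thus the block is congruent, through a diagonal matrix, to a principal submatrix of $K^h$ of order at most $N=q^\ell e^{H(\alpha)n}$. By \eqref{eq:param} we have $r\le\eps m/2$. By the definition of $\beta$,
\[
N^{C+1}e^{-\eps r}=O\big(e^{(C+1)H(\alpha)n-\eps\beta n}\big)=O\big(e^{-H(\alpha)n}\big),
\]
which is below $\eps/8$ for large $n$. By Lemma~\ref{lem:trunc} the block is PSD. This proves \eqref{eq:psd1} and \eqref{eq:psd2}.
\end{proof}

\subsection{Consequences for the Lasserre and Sherali--Adams hierarchies}

\begin{corollary}\label{cor:levels}
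Let $q$ be a prime, $0<\eps<1/2$ and $0<\delta\le1/4$. There is $k_0=O_{q,\eps}(\delta^{-4}\log^2(1/\delta))$ such that for every fixed $k\ge k_0$, with probability $1-o(1)$, the random system of arity $k$ has optimum at most $1/q+\eps$, while a single moment vector with $L(f)\ge1-\eps$ is feasible both for
\begin{enumerate}
\item level $\lfloor(1-1/q-\delta)n\rfloor$ of the Lasserre hierarchy, and
\item level $\lfloor(1-\delta)n\rfloor$ of the Sherali--Adams hierarchy.
\end{enumerate}
It stays feasible when the constraint $f\ge1-2\eps$ is imposed.
\end{corollary}
\begin{proof}
Let $\delta'=2\delta^2/\ln q$, so that $\delta'\le\delta$. For $t\le(1-1/q-\delta)n$, Hoeffding's inequality gives $|B_t|\le q^ne^{-2\delta^2n}=q^{(1-\delta')n}$. The Sherali--Adams sets have size at most $q^{(1-\delta)n}\le q^{(1-\delta')n}$, and together with $B_t$ there are at most $2^n$ sets. Apply Theorem~\ref{th:main} with $\delta'$ in place of $\delta$.
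\end{proof}

For $q=2$ and $\eps<1/6$, no point of the hypercube satisfies the single inequality $f\ge1-2\eps$, which has degree at most $k$. Corollary~\ref{cor:levels} shows that this goes undetected for $(1/2-\delta)n$ levels. The constant $1/2$ cannot be increased, because level $\lceil(n+k-1)/2\rceil$ is exact \cite{STKI17}.

For general polynomials of bounded degree, the gap below the threshold is not bounded by any absolute constant.

\begin{corollary}\label{cor:poly}
For every $0<\tau<1/2$ there is an integer $k$ with the following property. For every fixed $d\ge k$ and all large $n$, there is a nonzero, nonnegative polynomial $F$ of degree at most $d$ on $\{0,1\}^n$ with
\[
\LAS_{\lfloor\tau n\rfloor}(F)\ge(3/2)^{\lfloor d/k\rfloor}\max_xF(x).
\]
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:levels} with $q=2$, $\eps=1/10$ and $\delta=\min\{1/4,1/2-\tau\}$, and use the solution \eqref{eq:solution}. Let $j=\lfloor d/k\rfloor$ and $F=f^j$. Then $F$ has degree at most $d$ and $\max F\le(6/10)^j$. It is nonzero because every $v_c$ is nonzero by \eqref{eq:girth}. For large $n$ we have $j\le r$, so \eqref{eq:match} and Jensen's inequality give $L(F)=\E\,\varphi(z)^j\ge(9/10)^j$.
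\end{proof}

\subsection{Solutions that satisfy every equation stop at level $n/4$}
We close by showing that, for $q=2$, the value $1-\eps$ in Corollary~\ref{cor:levels} cannot be replaced by $1$. The reason is the familiar fact that parity equations can be refuted in width about $n/2$. We give a proof for completeness.

\begin{lemma}\label{lem:quarter}
Let $q=2$ and consider any inconsistent system with $|v_c|\le k$ for all $c$. Let $\lambda=k\sqrt{2(n+1)\ln(n+2)}$ and $t\ge n/4+\lambda/2+k$. Then every moment vector with $M_{B_t}(y)\succeq0$ has $L(f)<1$.
\end{lemma}
\begin{proof}
A minimal inconsistent subsystem has $s\le n+1$ equations, and they satisfy $\sum v_c=0$ and $\sum b_c=1$. We first order them so that all partial sums of the $v_c$ have weight at most $n/2+\lambda$.

Keep each of the $s$ equations independently with probability $j/s$. Every variable occurs in an even number of equations, so it survives in the sum with probability at most $1/2$. By the bounded differences inequality, the sum has weight above $n/2+\lambda$ with probability at most $e^{-2\lambda^2/(sk^2)}\le(n+2)^{-4}$. Exactly $j$ equations are kept with probability at least $1/(s+1)$. Hence a uniformly random order fails for some $j$ with probability at most $(s+1)^2(n+2)^{-4}<1$.

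Suppose now that $L(f)\ge1$, and let $p_c=\chi_{v_c}-(-1)^{b_c}$. Since $1-f=\frac1{4m}\sum_cp_c^2$ and $L(p_c^2)\ge0$, we get $L(p_c^2)=0$ for all $c$. Any $S$ with $|S|\le2t-k$ can be written as $I+J$ with $|I|\le t-k$ and $|J|\le t$. As $L((\chi_Ip_c)^2)=L(p_c^2)=0$, the Cauchy--Schwarz inequality gives $L(\chi_Ip_c\chi_J)=0$, that is, $y_{S+v_c}=(-1)^{b_c}y_S$. Applying this along the partial sums yields $y_0=-y_0$, a contradiction.
\end{proof}

\begin{remark}
In our results the arity grows as $\delta$ tends to $0$. By \cite{SL23} this is unavoidable if the gap is to stay fixed. We have not determined whether a fixed degree, for instance that of \textsc{Max Cut}, admits some gap depending only on $\delta$ at level $(1/2-\delta)n$, and we do not claim that the dependence of $k$ on $\delta$ is optimal. Note also that the family $\fT$ in Theorem~\ref{th:main} is chosen before the instance, as it is in a hierarchy.
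\end{remark}

\end{document}
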